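\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{Complete addition laws in a prescribed embedding\\ of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

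\begin{document}

\maketitle

\begin{abstract}
Arene, Kohel and Ritzenthaler showed that an abelian variety over a field $k$ with infinite absolute Galois group has some projective embedding in which a single addition law is defined at all pairs of $k$-rational points. We prove that every embedding has such a law, unless the degrees of all finite extensions of $k$ are powers of one prime $p$. This exception is necessary whenever $p$ is odd or $k$ has positive characteristic. Over $\FF_q$, we obtain a biquadratic law for the $n$-th power of any symmetric ample line bundle once $n>(\sqrt q+1)^2$, whatever the dimension. For the Jacobian of a hyperelliptic curve of any genus $g$ with fewer than $2q$ rational points, we obtain one for the classical embedding in $\PP^{4^g-1}$.
\end{abstract}

\section{Introduction}

Let $A\subset\PP^r$ be an abelian variety of dimension $g\ge1$ over a field $k$. Following Lange and Ruppert~\cite{LR}, an addition law on $A$ is a tuple $(p_0,\dots,p_r)$ of bihomogeneous polynomials, not all zero on $A\times A$, such that
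$$
x+y=\big(p_0(x,y):\dots:p_r(x,y)\big)
$$
wherever the right side is defined. The smallest possible bidegree is $(2,2)$, and laws of this bidegree are called biquadratic. One law never covers all geometric points. A Weierstrass cubic needs two, by Bosma and Lenstra~\cite{BoLe}. It may nevertheless cover all of $A(k)\times A(k)$, and it is then called $k$-complete. Bernstein and Lange~\cite{BL} found such laws on Edwards curves, and Kohel~\cite{Kohel} characterized the biquadratic ones on elliptic curves.

The general existence theorem is due to Arene, Kohel and Ritzenthaler \cite[Theorem~3.1]{AKR}. They start from an embedding in $\PP^{r_0}$ and a separable extension of $k$ of degree $d>r_0$, which exists if the absolute Galois group of $k$ is infinite. From these they construct a new embedding in $\PP^r$, with
$$
r+1=(2d)^g(r_0+1),
$$
that has a $k$-complete biquadratic law. If the first embedding is given by three times a theta divisor, then $r$ exceeds $3^{g^2}$. Over $\FF_q$ they also treat the classical embeddings of elliptic curves in $\PP^2$ for $q\ge5$, and of Jacobian surfaces in $\PP^{15}$ for $q\ge7$. In genus two, explicit laws were then constructed by Arene and Cosset~\cite{AC} and, on a model in $\PP^3\times\PP^3$, by Flynn and Khuri-Makdisi~\cite{FKM}.

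Our first result is that the embedding need not be changed at all, provided the bidegree is left free. Call $k$ \emph{$p$-special} if the degree of every finite extension of $k$ is a power of the prime $p$. If $k$ is $p$-special for no $p$, then \emph{every} embedding of every abelian variety over $k$ has a $k$-complete addition law (Theorem~\ref{thm:every}). This covers finite fields, finitely generated fields and all fields with a discrete valuation, and it requires neither symmetry nor projective normality. The conclusion fails over every $p$-special field, except when $p=2$ and $\chr(k)=0$. In that case we show that both answers occur.

We then return to biquadratic laws. They exist in a suitable embedding over every field that is not algebraically closed, and over infinite fields the condition $d>r_0$ can be replaced by $d>g$ (Theorem~\ref{thm:norm}). Over $\FF_q$ the exponent can even be chosen independently of $A$ and $g$: the $n$-th power of any symmetric ample line bundle has a $k$-complete biquadratic law as soon as
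$$
n>(\sqrt q+1)^2
$$
(Theorem~\ref{thm:finite}). For $q=2$ this reads $n\ge6$, and $n=5$ fails in every dimension. Finally, we extend the results on classical embeddings to hyperelliptic curves of arbitrary genus. If such a curve has fewer than $2q$ rational points, which is automatic for $q\ge4g^2+2$, then its Jacobian in $\PP^{4^g-1}$ has a $k$-complete biquadratic law (Theorem~\ref{thm:hyper}).

As in \cite{AKR}, we use the dictionary of Lange and Ruppert to reduce each statement to the existence of a divisor without rational points in a given class. We draw such divisors from three known tools. These are composite norm forms, as in Lang~\cite{Lang}, a global generation theorem of Pareschi~\cite{Pareschi}, which we apply to the isogeny with kernel $A(\FF_q)$, and Drinfeld's vanishing lemma for shtukas of rank one \cite{Drinfeld,Mumford}.

Section~2 sets up the dictionary for arbitrary embeddings. Section~3 gives a criterion for a given embedding to have a $k$-complete law, and applies it. Section~4 treats biquadratic laws, and Section~5 the classical embeddings of Jacobians. We do not determine the least exponent for biquadratic laws in general. Proposition~\ref{prop:half} and Remark~\ref{rem:sharp} say what we can prove about sharpness.

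\section{Addition laws and anisotropic sections}

Let $\iota:A\hookrightarrow\PP^r$ be a closed embedding over $k$, and put $\LL=\iota^*\oo(1)$ and $t_j=\iota^*X_j$. All addition laws have coefficients in $k$. We write $\mu,\delta,\pi_1,\pi_2:A\times A\to A$ for the sum, the difference and the two projections, and $\equiv$ for numerical equivalence. Set
\begin{align*}
\Lambda(\LL)&=\mu^*\LL\otimes\pi_1^*\LL^{-1}\otimes\pi_2^*\LL^{-1},\\
\MM_{m,n}&=\mu^*\LL^{-1}\otimes\pi_1^*\LL^m\otimes\pi_2^*\LL^n
=\Lambda(\LL)^{-1}\otimes\pi_1^*\LL^{m-1}\otimes\pi_2^*\LL^{n-1}.
\end{align*}
Since $(1\times[-1])^*\Lambda(\LL)\cong\Lambda(\LL)^{-1}$, we have
\begin{equation}\label{eq:M22}
\MM_{2,2}\cong\delta^*\LL\otimes\pi_2^*\big(\LL\otimes[-1]^*\LL^{-1}\big).
\end{equation}
Thus $\MM_{2,2}\equiv\delta^*\LL$, and the two bundles are isomorphic if $\LL$ is symmetric.

The restriction map $H^0(\PP^r,\oo(m))\to H^0(A,\LL^m)$ is surjective for all large $m$. The embedding is \emph{projectively normal} if it is surjective for all $m\ge1$. In every characteristic, the complete linear system of $\LL_0^n$ gives a projectively normal embedding when $\LL_0$ is ample and $n\ge3$ \cite{Koizumi,Sekiguchi}.

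\begin{definition}
A global section of a line bundle on a $k$-variety $X$ is \emph{anisotropic} if it vanishes at no point of $X(k)$.
\end{definition}

The next lemma is taken from \cite[Lemma~2.1]{LR} and \cite[Section~3]{AKR}. We include the proof because our embeddings need not be projectively normal.

\begin{lemma}\label{lem:dict}
If $\iota(A)$ has a $k$-complete addition law of bidegree $(m,n)$, then $\MM_{m,n}$ has an anisotropic section. The converse holds if the restriction maps in degrees $m$ and $n$ are surjective. In particular, if $\iota$ is projectively normal and $\LL$ is symmetric, then a $k$-complete biquadratic law exists if and only if $\LL$ has an anisotropic section.
\end{lemma}

\begin{proof}
For an addition law $(p_j)$, the sections $p_i\,\mu^*t_j-p_j\,\mu^*t_i$ vanish on a dense open set, hence everywhere. The $\mu^*t_j$ have no common zero, so the quotients $p_j/\mu^*t_j$ glue to a section $w$ of $\MM_{m,n}$. Its zeros are the common zeros of the $p_j$. Conversely, given $w$, the K\"unneth formula and the surjectivity hypothesis show that the sections $w\,\mu^*t_j$ come from polynomials of bidegree $(m,n)$. For the last assertion use \eqref{eq:M22}, pulling back by $\delta$ in one direction and restricting to $A\times\{O\}$ in the other.
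\end{proof}

We also need the classical composition of norm forms \cite{Lang}.

\begin{lemma}\label{lem:norm}
Suppose that $k$ has an extension of degree $d\ge2$, separable or not. Let $h_1,\dots,h_s$ be sections of a line bundle $\HH$ on a $k$-variety $X$, with common zero locus $Y$, and let $n\ge s$ be a power of $d$. Then $\HH^n$ has a section that vanishes on $Y$ and at no point of $X(k)\setminus Y$.
\end{lemma}

\begin{proof}
The norm of the extension is a form of degree $d$ in $d$ variables with no nontrivial zero over $k$. Substituting into it $d$ copies of a form with no nontrivial zero, in disjoint sets of variables, gives another such form. By induction there is one, $\Phi$, of degree $n$ in $n$ variables. Take $\Phi(h_1,\dots,h_s,0,\dots,0)$.
\end{proof}

\section{$k$-complete addition laws in a given embedding}

For a projective $k$-variety $X$, let $T(X)\subset\Pic(X)$ consist of the line bundles that are trivial on some open subscheme containing $X(k)$. This is a subgroup, and it contains every bundle with an anisotropic section. For a $k$-morphism $f:X'\to X$ we have $f^*T(X)\subset T(X')$.

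\begin{proposition}\label{prop:criterion}
The variety $\iota(A)$ has a $k$-complete addition law if and only if $\Lambda(\LL)\in T(A\times A)$. In particular it has one if $\LL\in T(A)$.
\end{proposition}

\begin{proof}
Suppose that there is a $k$-complete law of bidegree $(m,n)$. Then $\MM_{m,n}\in T(A\times A)$. The bundle $\Lambda(\LL)$ is trivial on $A\times\{O\}$ and on $\{O\}\times A$, so restriction shows that $\LL^{m-1}$ and $\LL^{n-1}$ lie in $T(A)$. Hence $\Lambda(\LL)\in T(A\times A)$.

Conversely, put $X=A\times A$ and let $u$ be a trivializing section of $\Lambda(\LL)^{-1}$ on an open set $U\supset X(k)$. The restriction of $\Lambda(\LL)$ to the diagonal is ample, so $U\ne X$ and $k$ is not algebraically closed. The bundle $\HH=\pi_1^*\LL\otimes\pi_2^*\LL$ is ample, so $X\setminus U$ is the common zero locus of finitely many sections of a power of $\HH$. Lemma~\ref{lem:norm} gives a section $h$ of some $\HH^c$, with $c\ge1$, whose nonvanishing locus $X_h$ satisfies
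$$
X(k)\subset X_h\subset U.
$$
For all large $i$, the section $uh^i$ on $X_h$ extends to a global section of
$$
\Lambda(\LL)^{-1}\otimes\HH^{ci}=\MM_{ci+1,\,ci+1}
$$
by \cite[Lemma~II.5.14]{Hartshorne}. This section is anisotropic, and Lemma~\ref{lem:dict} applies when $i$ is large.
\end{proof}

The bundle $\Lambda(\LL)$ depends only on the polarization defined by $\LL$, so the same is true of the existence of a $k$-complete law. In the following theorem, an algebraically closed field counts as $p$-special for every $p$.

\begin{theorem}\label{thm:every}
Let $k$ be a field.
\begin{enumerate}
\item If $k$ is $p$-special for no prime $p$, then every abelian variety over $k$ has a $k$-complete addition law in every projective embedding.
\item If $k$ is $p$-special, and if $p$ is odd or $\chr(k)>0$, then there is an elliptic curve over $k$ that has no $k$-complete addition law, of any bidegree, in any embedding of degree prime to $p$.
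\item If $k$ is $p$-special and not algebraically closed, then $\iota(A)$ has a $k$-complete addition law whenever $\LL$ is a $p^i$-th power in $\Pic(A)$ with $p^i>g$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix a prime $p$. We claim that $k$ has an extension of degree $d\ge2$ prime to $p$. If some finite Galois group over $k$ is not a $p$-group, take the fixed field of a Sylow $p$-subgroup. Otherwise, as $k$ is not $p$-special, it is imperfect of characteristic $\ell\ne p$ and has an extension of degree $\ell$.

Lemma~\ref{lem:norm}, applied to $t_0,\dots,t_r$, now shows that the order of $\LL$ in $\Pic(A)/T(A)$ divides a power of $d$. This order is therefore finite and prime to $p$. As $p$ was arbitrary, $\LL\in T(A)$, and Proposition~\ref{prop:criterion} applies.

(2) Let $E/k$ be an elliptic curve. A bundle in $T(E)$ is represented by a divisor supported on closed points of degree greater than $1$, so its degree is divisible by $p$. For an endomorphism $\alpha$ of $E$ over $k$,
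$$
\deg\,(1,\alpha)^*\Lambda(\LL)=\big(\deg(1+\alpha)-1-\deg\alpha\big)\deg\LL=\tr(\alpha)\deg\LL .
$$
By Proposition~\ref{prop:criterion}, a $k$-complete law forces $p$ to divide $\tr(\alpha)\deg\LL$. If $p$ is odd, take any $E$ and $\alpha=1$, which has trace $2$. If $\chr(k)>0$, take a curve over the prime field whose Frobenius endomorphism $\alpha$ has trace $1$. Such a curve exists by Deuring~\cite{Deuring}.

(3) The field $k$ is infinite, so $g+1$ general sections of a very ample bundle $\HH$ on $A$ have no common zero. Moreover $k$ has an extension of degree $p$, because either it has a nontrivial finite Galois group, which is a $p$-group, or it is imperfect of characteristic $p$. Lemma~\ref{lem:norm} gives $\HH^{p^i}\in T(A)$. Very ample bundles generate $\Pic(A)$, so $\LL\in T(A)$.
\end{proof}

\begin{remark}
Let $k$ be infinite and not algebraically closed. A general linear projection embeds $A$ in $\PP^{2g+1}$ without changing $\LL$. By (1) and (3), every abelian variety over $k$ therefore has an embedding in $\PP^{2g+1}$ with a $k$-complete addition law. For $g\ge3$ and $\chr(k)=0$ this dimension is the least possible, since $A$ does not embed in $\PP^{2g}$ at all \cite{VdV}.
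\end{remark}

The fields left out of (1) and (2) are the $2$-special fields of characteristic zero that are not algebraically closed. For them the degrees of the finite extensions do not decide the question.

\begin{proposition}
\begin{enumerate}
\item A Weierstrass cubic over $\RR$ with two real components has no $\RR$-complete addition law.
\item Let $k$ be the fixed field of a Sylow $2$-subgroup of the absolute Galois group of $k_0=\QQ(z_1,z_2,\dots)$, where the $z_i$ are indeterminates. Then $k$ is $2$-special, and every abelian variety over $k$ has a $k$-complete addition law in every projective embedding.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $y\in E(\RR)$ lie outside the identity component. The restriction of $\Lambda(\LL)$ to $E\times\{y\}$ is the class of $3(-y)-3(O)$, whose sum $-3y$ also lies outside the identity component. On the other hand, the sum of a real divisor supported on nonreal points has the form $x+\bar x$. It lies in the identity component because $E(\CC)$ is connected. Hence $\Lambda(\LL)\notin T(E\times E)$.

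(2) We first show that, for an abelian variety over $\RR$, the bundle $\Lambda(\LL)$ has even degree on every integral real curve in $A\times A$. This is clear if the curve is geometrically reducible. Otherwise let $(u,v):\Gamma\to A\times A$ be its normalization. The bundle $\Lambda(\LL)$ is the pullback of the Poincar\'e bundle by $1\times\phi_\LL$, where $\phi_\LL:A\to\hat A$ is the polarization. The first Chern class of the Poincar\'e bundle is the duality tensor in $H^1(A)\otimes H^1(\hat A)$. So the degree in question is, up to sign, the trace on $H_1(A(\CC),\ZZ)$ of the real endomorphism
$$
A\xrightarrow{\ \phi_\LL\ }\hat A\xrightarrow{\ v^*\ }\Jac(\Gamma)\xrightarrow{\ u_*\ }A .
$$
This trace is $t+\bar t=2t$, where $t\in\RR$ is the trace on the Lie algebra. The number $t$ is an algebraic integer and $2t\in\ZZ$, so $t\in\ZZ$ and the degree is even.

Now let $(A,\iota)$ be defined over $k$. It descends to a field $k_1=\QQ(z_1,\dots,z_s,\beta)$, where $\beta\in k$ and the minimal polynomial of $\beta$ over $k_0$ has coefficients in $\QQ(z_1,\dots,z_s)$. This polynomial has odd degree. Choose an odd $m$ so large that $\MM=\MM_{m,m}$ is very ample and the converse in Lemma~\ref{lem:dict} applies. Put $N=\dim|\MM|$, and work over
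$$
k_2=k_1(z_{s+N+1},z_{s+N+2},\dots).
$$
This field has odd degree over a subfield that embeds in $\RR$, so it embeds in $\RR$ itself. As $m-1$ is even, the first paragraph shows that $\MM$ has even degree on every curve in $X=(A\times A)_{k_2}$.

Let $I\subset X\times\PP^N$ be the universal member of $|\MM|$, and let $h$ be the hyperplane class of $\PP^N$. The projection $\rho:I\to X$ is a projective bundle of relative dimension $N-1$. By \cite[Theorem~3.3]{Fulton}, the group $\mathrm{CH}_N(I)$ is generated by the classes $h^j\rho^*\gamma$, with $\gamma$ a subvariety of $X$ of dimension $j+1$. The degree of such a class over $\PP^N$ is $h^{N+j}\rho^*\gamma$. This is $0$ for $j>0$ and $\deg(\MM|_\gamma)$ for $j=0$, so it is always even. Hence every closed point of the generic fibre of $I\to\PP^N$ has even degree.

Identify the function field of $\PP^N$ with $k_2(z_{s+1},\dots,z_{s+N})=k_0(\beta)$. Since $k$ is a union of extensions of odd degree of this field, the generic fibre is a member of $|\MM|$ without $k$-rational points. Lemma~\ref{lem:dict} concludes.
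\end{proof}

\section{Biquadratic addition laws}

\subsection{Arbitrary fields}

The following theorem refines the construction of \cite[Theorem~3.1]{AKR}. When the initial bundle $\LL_0$ is not symmetric, it applies to $\LL_0\otimes[-1]^*\LL_0$.

\begin{theorem}\label{thm:norm}
Let $\LL_0$ be a symmetric, ample and basepoint-free line bundle on $A$. Suppose that $k$ has an extension of degree $d\ge2$. Let $n\ge3$ be a power of $d$ such that $n>g$ if $k$ is infinite, and $|k|^n\ge|A(k)|$ if $k$ is finite. Then the embedding by $\LL_0^n$ in $\PP^r$, where $r+1=n^gh^0(\LL_0)$, has a $k$-complete biquadratic addition law. In particular, $A$ has an embedding with such a law if and only if $k$ is not algebraically closed.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:dict} and~\ref{lem:norm}, it suffices to find at most $n$ sections of $\LL_0$ with no common zero in $A(k)$. If $k$ is infinite, take $g+1$ general sections. Let $k=\FF_q$, and let $S\subset A(k)$ be nonempty. On average a section vanishes at $|S|/q$ points of $S$, and the zero section vanishes at all of them. So some section vanishes at fewer than $|S|/q$ points of $S$. Starting from $S=A(k)$ and repeating this at most $n$ times, we are left with fewer than $|A(k)|/q^n\le1$ common zeros. The algebraically closed case is excluded by the proof of Proposition~\ref{prop:criterion}.
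\end{proof}

The condition $n>g$ cannot be weakened to $n\ge g/2$. To see this we use a recent theorem of Engel and Schreieder \cite[Theorem~1.1]{ES}, on which nothing else in this paper depends. It implies that on a very general complex principally polarized abelian variety $(A,\Theta)$ of dimension $g$, the $\Theta$-degree of every curve is divisible by $pg$, for each prime $p\le g/2$.

\begin{proposition}\label{prop:half}
For every prime $p$ there are a field $k$ with an extension of degree $p$, an abelian variety $A/k$ of dimension $g=2p$, and a symmetric very ample bundle $\LL_0$, such that the embedding by $\LL_0^p$ has no $k$-complete biquadratic addition law.
\end{proposition}

\begin{proof}
Let $(A,\Theta)$ be very general, with $\Theta$ symmetric, and let $\LL_0=\oo(\ell\Theta)$ with $\ell\ge3$ prime to $p$. By \cite[Corollary~23.1.2]{FJ} there is a field $k\supset\CC$ with absolute Galois group $\ZZ_p$ over which every geometrically integral variety has a rational point. If an integral $k$-variety has no rational point, the number of its geometric components is thus $p^a$ with $a\ge1$. The N\'eron--Severi group of $A_{\bar k}$ is $\ZZ\Theta$. By specialization and intersection with powers of $\Theta$, every subvariety of $A_{\bar k}$ of positive dimension has $\Theta$-degree divisible by $pg$.

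Suppose that $D\in|p\ell\Theta|$ has no rational point. Since $p^2\nmid p\ell$, some component of $D$ has exactly $p$ geometric components $D_1,\dots,D_p$, each of class $e\Theta$ with $p\nmid e$. The bundle $\bigoplus\oo(D_i)$ and its canonical section descend to $k$. Its localized top Chern class \cite[\S14.1]{Fulton} is represented by a $k$-rational cycle of dimension $p$ supported on $D$, of $\Theta$-degree $e^p\,g!$. No component of this cycle has a rational point, so each has $\Theta$-degree divisible by $p^2g$. Hence $p^2$ divides $e^p(2p-1)!$, which is false. Lemma~\ref{lem:dict} concludes.
\end{proof}

\subsection{Finite fields}

Let $k=\FF_q$, and let $F$ be the Frobenius endomorphism of $A$. Then $A(k)$ is the kernel of the separable isogeny $1-F$, and we use this to prescribe the values of a section at all rational points at once. The next lemma is an application of \cite[Theorem~2.1]{Pareschi}. We give the argument to make clear that it holds in every characteristic.

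\begin{lemma}\label{lem:interp}
Let $\varphi:A\to A$ be an isogeny, let $\HH$ and $\NN$ be ample, and put $\MM=\varphi^*\HH\otimes\NN$. Then the restriction map $H^0(A,\MM)\to H^0(\ker\varphi,\MM|_{\ker\varphi})$ is surjective.
\end{lemma}

\begin{proof}
We may work over $\bar k$. The sheaf $\EE=\varphi_*\NN$ is a vector bundle, and $\varphi_*\MM=\EE\otimes\HH$. We must show that global sections generate the fibre of $\EE\otimes\HH$ at $O$. So let $\lambda$ be a morphism from $\EE$ to the skyscraper sheaf $\bar k(O)$ such that $\lambda\otimes\HH$ is zero on global sections. We show that $\lambda=0$.

Fix a nonzero section $s$ of $\HH$. If $s(x)\ne0$, its translate $\tau_x^*s$ does not vanish at $O$. It is a section of $\HH\otimes\mathcal P^{-1}$, where $\mathcal P=\HH\otimes\tau_x^*\HH^{-1}\in\Pic^0(A)$. Multiplying by it, we see that $\lambda\otimes\mathcal P$ is zero on $H^0(\EE\otimes\mathcal P)$. As $\HH$ is ample, these $\mathcal P$ are dense in $\Pic^0(A)$.

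For all $\mathcal P\in\Pic^0(A)$ and $i>0$ we have $H^i(\EE\otimes\mathcal P)=H^i(\NN\otimes\varphi^*\mathcal P)=0$. The Fourier--Mukai transform of $\lambda$ is therefore a morphism of vector bundles on $\Pic^0(A)$, whose fibre at $\mathcal P$ is $H^0(\lambda\otimes\mathcal P)$. It vanishes on a dense set of fibres, so it is zero. The transform is an equivalence of derived categories \cite[Theorem~2.2]{Mukai}, hence $\lambda=0$.
\end{proof}

\begin{lemma}\label{lem:frob}
Let $\HH$ and $\MM$ be line bundles on $A/\FF_q$, with $\HH$ ample. If $\MM\otimes\HH^{-n}$ is nef for some integer $n>(\sqrt q+1)^2$, then $\MM$ has an anisotropic section.
\end{lemma}

\begin{proof}
Write $H$ and $M$ for the numerical classes. By the theorem of the cube, $\alpha\mapsto\alpha^*H$ is a quadratic map on endomorphisms, and $F^*H=qH$. So there is a class $B$ such that
$$
(a+bF)^*H=(a^2+qb^2)H+abB\qquad\text{for all } a,b\in\ZZ.
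$$
These classes are nef. Dividing by $ab>0$ and letting $a/b$ tend to $\sqrt q$ shows that $2\sqrt q\,H+B$ is nef. Consequently
$$
M-(1-F)^*H=(M-nH)+\big(n-(\sqrt q+1)^2\big)H+\big(2\sqrt q\,H+B\big)
$$
is ample. By Lemma~\ref{lem:interp} with $\varphi=1-F$, sections of $\MM$ take arbitrary values on $A(k)$. Choose all these values nonzero.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $A$ be an abelian variety of any dimension over $k=\FF_q$, and let $n>(\sqrt q+1)^2$ be an integer.
\begin{enumerate}
\item For every symmetric ample line bundle $\LL_0$, the embedding by $\LL_0^n$ has a $k$-complete biquadratic addition law.
\item Every projectively normal embedding of $A$ has a $k$-complete addition law of bidegree $(n+2,n+2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Lemma~\ref{lem:frob} with $\HH=\LL_0$ and $\MM=\LL_0^n$. The embedding is projectively normal because $n\ge6$, so Lemma~\ref{lem:dict} applies. For (2), take $\HH=\pi_1^*\LL\otimes\pi_2^*\LL$ on $A\times A$. By \eqref{eq:M22}, the bundle $\MM_{n+2,n+2}\otimes\HH^{-n}\equiv\delta^*\LL$ is nef, and the same two lemmas conclude.
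\end{proof}

\begin{remark}\label{rem:sharp}
For $q=2$, part (1) holds for all $n\ge6$, and it fails for $n=5$ in every dimension. Indeed, the curve $E:y^2+y=x^3+x$ contains all four points of $\FF_2^2$. A section of $\oo(5(O))$ that does not vanish at $O$ has the form $xy+ax^2+bx+cy+e$. Its values on $\FF_2^2$ have sum $1$, so they are not all equal to $1$. Restriction to a factor extends this example to $E^g$ with the product polarization. We do not know the best bound for $q>2$.

If $\LL_0$ defines a principal polarization, part (1) gives $r+1=n^g$, with $n$ depending only on $q$. Exponential growth in $g$ cannot be avoided. For any projectively normal embedding, $\mathrm{Sym}^2H^0(\LL)$ surjects onto $H^0(\LL^2)$, which has dimension $2^gh^0(\LL)$, and so $r+1\ge2^{g+1}-1$.
\end{remark}

\section{The case of Jacobians}

Let $C$ be a smooth, projective, geometrically connected curve of genus $g\ge1$ over $k=\FF_q$. Let $J$ be its Jacobian and $\sigma$ the Frobenius automorphism of $\bar k/k$. The canonical class of a curve over a finite field is divisible by two \cite[Ch.~XIII, \S12]{Weil}, so we may fix a $k$-rational divisor $\vartheta$ with $2\vartheta$ canonical. Then
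$$
\Theta=\{x\in J: h^0(x+\vartheta)>0\}
$$
is a symmetric $k$-rational theta divisor. We write $\Theta_a=\Theta+a$. For $n\ge3$, the classical embedding of level $n$ is the embedding in $\PP^{n^g-1}$ given by $\oo(n\Theta)$.

\subsection{Curves with a pencil of small degree}

The following lemma is due to Drinfeld \cite{Drinfeld,Mumford}; see \cite[Section~5]{Anderson} for a refinement. We recall the proof, since we need it for points that are algebraic over $k$.

\begin{lemma}\label{lem:drinfeld}
Let $P,Q\in C(\bar k)$ lie in different Galois orbits. If $\xi$ is a divisor of degree $g-1$ on $C_{\bar k}$ with $\xi^\sigma\sim\xi+(P)-(Q)$, then $h^0(\xi)=0$.
\end{lemma}

\begin{proof}
Put $P_j=P^{\sigma^j}$, and define $\xi_j$ for $j\in\ZZ$ by $\xi_0=\xi$ and $\xi_{j+1}=\xi_j+(P_j)$. Induction in both directions gives $\xi_j^\sigma+(Q)\sim\xi_{j+1}$. Call $j$ a jump if $h^0(\xi_j)>h^0(\xi_{j-1})$, that is, if some $D\in|\xi_j|$ does not contain $P_{j-1}$. In that case $D^\sigma+(Q)\in|\xi_{j+1}|$ does not contain $P_j$, so $j+1$ is a jump too.

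If $h^0(\xi)>0$, then some $j\le0$ is a jump. Hence every positive integer is a jump, and $h^0(\xi_j)\ge j+1$ for $j\ge0$. But $h^0(\xi_j)=j$ for large $j$ by Riemann--Roch.
\end{proof}

\begin{theorem}\label{thm:pencil}
Let $H$ be a $k$-rational divisor of degree $d\ge2$ on $C$. Let $\nu$ be the number of $k$-rational members of $|H|$ whose support is a single Galois orbit.
\begin{enumerate}
\item If $\nu\ge2$, the classical embedding of $J$ of level $2d$ has a $k$-complete biquadratic addition law.
\item If $d\ge3$ and $\nu>|J(k)[d]|$, so does the classical embedding of level $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H_1,\dots,H_\nu$ be these members, and choose $Q_i\in C(\bar k)$ in the support of $H_i$. The size of the orbit of $Q_i$ divides $d$, and
$$
H_i=(Q_i)+(Q_i^\sigma)+\dots+(Q_i^{\sigma^{d-1}}).
$$
In particular the $Q_i$ lie in different orbits. The map $\sigma-1$ on $J(\bar k)$ is induced by an isogeny, so there are $a_i\in J(\bar k)$ with $a_i^\sigma-a_i=(Q_i)-(Q_1)$. Summing $d$ conjugates of this relation gives $a_i^{\sigma^d}-a_i=H_i-H_1=0$ in $J$. Thus $a_i\in J(\FF_{q^d})$. Let $N:J(\FF_{q^d})\to J(k)$ be the sum of the $d$ conjugates.

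Take $i\ne j$ and $b\in J(k)$, and put
$$
a=a_i-a_j-b,\qquad D=\Theta_a+\Theta_{a^\sigma}+\dots+\Theta_{a^{\sigma^{d-1}}}.
$$
The divisor $D$ is $k$-rational. For $x\in J(k)$, a divisor $\xi$ in the class $x-a+\vartheta$ satisfies $\xi^\sigma\sim\xi+(Q_j)-(Q_i)$. By Lemma~\ref{lem:drinfeld}, $x\notin\Theta_a$. As $x$ is fixed by $\sigma$, it lies on no conjugate of $\Theta_a$ either. Hence $D$ has no rational point.

For (1), the divisor $D+[-1]^*D$ has no rational point. It is a sum of $2d$ translates of $\Theta$ by points with sum zero, so it lies in $|2d\Theta|$ by the theorem of the square.

For (2), the group $J(k)/dJ(k)$ has order $|J(k)[d]|<\nu$. We can therefore choose $i\ne j$ and $b$ with $N(a_i)-N(a_j)=db$. Then $N(a)=0$, and $D\in|d\Theta|$.

In both cases Lemma~\ref{lem:dict} gives the addition law.
\end{proof}

\begin{remark}
Suppose that $C\to\PP^1$ is a separable $k$-morphism of degree $d\ge3$ with geometric monodromy group $S_d$. By the Chebotarev density theorem \cite[\S6.4]{FJ}, the fibre is a closed point of degree $d$ over $q/d+O(\sqrt q)$ rational points, with a constant depending only on $g$ and $d$. Since $|J(k)[d]|\le d^{2g}$, part (2) applies once $q$ is large in terms of $g$ and $d$. For $d=3$ and $d=4$ this gives $k$-complete biquadratic laws in level three and level four, in every genus.
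\end{remark}

\subsection{Hyperelliptic curves}

\begin{theorem}\label{thm:hyper}
Let $C$ be a curve of genus $g\ge1$ over $k=\FF_q$, in any characteristic, with a $k$-morphism $C\to\PP^1$ of degree $2$. Suppose that at least two points of $\PP^1(k)$ are inert or ramified. Then the classical embedding of $J$ in $\PP^{4^g-1}$ has a $k$-complete biquadratic addition law. The hypothesis holds whenever $|C(k)|<2q$, and hence for every such curve if $q\ge4g^2+2$.
\end{theorem}

\begin{proof}
An inert or ramified fibre is supported on one Galois orbit, so Theorem~\ref{thm:pencil}(1) applies with $d=2$. If the hypothesis fails, then at least $q$ fibres consist of two rational points, and $|C(k)|\ge2q$. If $q\ge4g^2+2$, then $(q-1)^2>4g^2q$, and the Weil bound gives $|C(k)|\le q+1+2g\sqrt q<2q$.
\end{proof}

\begin{remark}
The theorem applies in every genus over small fields as well. For $q$ odd and $C:y^2=f(x)$ with $\deg f=2g+1$, it suffices that one value of $f$ on $\FF_q$ be zero or a nonsquare. The construction of \cite{AKR} fails for the curve $y^2=x^6+1$ over $\FF_5$, but this curve is ramified at $x=\pm2$ and so is covered here. On the other hand, the genus two theorem of \cite{AKR} is not a special case of ours, since for $q\ge7$ it places no condition on the rational fibres.
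\end{remark}

\begin{thebibliography}{99}

\bibitem{Anderson} G.~W. Anderson, Interpolation of hypergeometric ratios in a global field of positive characteristic, arXiv:math/0606653.

\bibitem{AC} C. Arene and R. Cosset, Construction of a $k$-complete addition law on Jacobians of hyperelliptic curves of genus two, \emph{Contemp. Math.} 574 (2012) 1--14.

\bibitem{AKR} C. Arene, D. Kohel and C. Ritzenthaler, Complete addition laws on abelian varieties, \emph{LMS J. Comput. Math.} 15 (2012) 308--316; arXiv:1102.2349.

\bibitem{BL} D.~J. Bernstein and T. Lange, Faster addition and doubling on elliptic curves, \emph{ASIACRYPT 2007}, Lecture Notes in Comput. Sci. 4833 (Springer, 2007) 29--50.

\bibitem{BoLe} W. Bosma and H.~W. Lenstra, Jr., Complete systems of two addition laws for elliptic curves, \emph{J. Number Theory} 53 (1995) 229--240.

\bibitem{Deuring} M. Deuring, Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper, \emph{Abh. Math. Sem. Univ. Hamburg} 14 (1941) 197--272.

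\bibitem{Drinfeld} V.~G. Drinfeld, Commutative subrings of certain noncommutative rings, \emph{Funct. Anal. Appl.} 11 (1977) 9--12.

\bibitem{ES} P. Engel and S. Schreieder, On the degree of subvarieties on abelian varieties, preprint (2026), arXiv:2606.31894.

\bibitem{FKM} E.~V. Flynn and K. Khuri-Makdisi, An analog of the Edwards model for Jacobians of genus 2 curves, arXiv:2211.01450.

\bibitem{FJ} M.~D. Fried and M. Jarden, \emph{Field arithmetic}, 3rd edn (Springer, 2008).

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, 2nd edn (Springer, 1998).

\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic geometry} (Springer, 1977).

\bibitem{Kohel} D. Kohel, Addition law structure of elliptic curves, \emph{J. Number Theory} 131 (2011) 894--919.

\bibitem{Koizumi} S. Koizumi, Theta relations and projective normality of abelian varieties, \emph{Amer. J. Math.} 98 (1976) 865--889.

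\bibitem{Lang} S. Lang, On quasi algebraic closure, \emph{Ann. of Math.} 55 (1952) 373--390.

\bibitem{LR} H. Lange and W. Ruppert, Complete systems of addition laws on abelian varieties, \emph{Invent. Math.} 79 (1985) 603--610.

\bibitem{Mukai} S. Mukai, Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, \emph{Nagoya Math. J.} 81 (1981) 153--175.

\bibitem{Mumford} D. Mumford, An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg de Vries equation and related non-linear equations, \emph{Proc. Int. Symp. on Algebraic Geometry, Kyoto 1977} (Kinokuniya, 1978) 115--153.

\bibitem{Pareschi} G. Pareschi, Syzygies of abelian varieties, \emph{J. Amer. Math. Soc.} 13 (2000) 651--664.

\bibitem{Sekiguchi} T. Sekiguchi, On projective normality of abelian varieties II, \emph{J. Math. Soc. Japan} 29 (1977) 709--727.

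\bibitem{VdV} A. Van de Ven, On the embedding of abelian varieties in projective spaces, \emph{Ann. Mat. Pura Appl.} 103 (1975) 127--129.

\bibitem{Weil} A. Weil, \emph{Basic number theory}, 3rd edn (Springer, 1974).

\end{thebibliography}

\end{document}
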